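\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=1in]{geometry}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\s}{\sigma}
\newcommand{\e}{\epsilon}
\newcommand{\CC}{\mathcal C}
\newcommand{\RR}{\mathcal R}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\Sg}{\mathfrak S}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{The rightmost zeros of Dirichlet polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11M41; Secondary 11M26, 11N30, 11N37.}
\thanks{\textit{Keywords and phrases.} Dirichlet polynomials, zero-free half planes, $k$-bounded functions, Hal\'asz's theorem, power sums}

\begin{abstract}
Let $f$ be a $k$-bounded multiplicative function, and let $\psi_N$ be the supremum of the real parts of the zeros of $\sum_{n\le N}f(n)n^{-s}$. If $|f(p)|$ has a mean value $\mu>0$ in a mild quantitative sense, we determine $\psi_N$ up to $o(1/\log N)$. For $\mu>\pi/4$ the formula is explicit, and it applies to the Riemann zeta function, to all Dedekind zeta functions and to non-CM newforms. For $\mu<\pi/4$ it is governed by Tur\'an's power sum problem. For every function in the class $\CC_{k,m}$ of Roy and Vatwani, with no further hypothesis, we determine $\psi_N$ up to $O(\log\log\log N/\log N)$. This closes the gap between their upper and lower bounds.
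\end{abstract}

\maketitle

\section{Introduction}

To an arithmetical function $f$ one attaches the Dirichlet series and Dirichlet polynomials
\[
F(s)=\sum_{n=1}^\infty\frac{f(n)}{n^s},\qquad F_N(s)=\sum_{n\le N}\frac{f(n)}{n^s}.
\]
An Euler product may keep $F$ from vanishing for $\Re s>1$, but it does not do the same for $F_N$. We measure how far to the right the zeros of $F_N$ reach by
\[
\psi_N(f)=\sup\{\Re s: F_N(s)=0\},\qquad \lambda_N(f)=(\psi_N(f)-1)\log N .
\]

The case $f\equiv1$ goes back to Tur\'an \cite{Tu}, who related it to the Riemann hypothesis and proved that $\lambda_N(1)\le2\log\log N$ for large $N$. Montgomery \cite{Mo} and Montgomery and Vaughan \cite{MV} obtained, respectively, the lower and the upper bound in
\[
\Big(\frac4\pi-1-o(1)\Big)\log\log N\le\lambda_N(1)\le\Big(\frac4\pi-1\Big)\log\log N.
\]
Platt and Trudgian \cite{PT} completed the list of those $N$ for which there are zeros with $\Re s>1$. For the location of the bulk of the zeros, see Dubon \cite{Du}.

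Roy and Vatwani \cite{RV1,RV2} studied the class $\CC_k$ of $k$-bounded functions. These are the multiplicative $f$ for which $-F'/F(s)=\sum\Lambda_f(n)n^{-s}$ with $|\Lambda_f|\le k\Lambda$. For $0<m\le k$, their subclass $\CC_{k,m}$ requires that $(s-1)^mF(s)$ continue analytically, without zeros, to a region $\s>1-c_1(1+\log(|t|+2))^{-B}$, and that $F'/F\ll(\log|t|)^{O(1)}$ and $\log F\ll(\log\log|t|)^{O(1)}$ there for large $|t|$. The main theorem of \cite{RV2} says that for $f\in\CC_{k,m}$, $m>\pi/4$ and large $N$,
\begin{equation}\label{RV}
\Big(\frac{4m}\pi-1-o(1)\Big)\log\log N\le\lambda_N(f)\le\Big(\frac{4k}\pi-1\Big)\log\log N.
\end{equation}
When $m<k$ this leaves the leading term undetermined, and \cite{RV2} records the case of Dedekind zeta functions as open. We show that the leading term depends on the moduli $|f(p)|$. When these have a mean value, we find $\lambda_N(f)$ up to $o(1)$.

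For $\mu>0$ we write $f\in\RR_\mu$ if $f\in\CC_k$ for some $k$, the series
\[
\sum_p\frac{|f(p)|-\mu}{p^{1+it}}
\]
converges uniformly on bounded sets of real $t$, and for each $\e>0$ its partial sums have modulus at most $\e\log(2+|t|)+O_\e(1)$. For $f\in\CC_k$ it is enough that
\begin{equation}\label{suff}
\sum_{p\le x}|f(p)|\log p=\mu x+O_A\big(x(\log x)^{-A}\big)\quad\text{for every }A>0.
\end{equation}
Indeed, by partial summation the primes $p>y$ then contribute $O_A((1+|t|)(\log y)^{-A})$. The others contribute $O(1+\log\log y)$, and we take $\log y=(2+|t|)^{1/A}$.

Put $F_p(x)=\sum_{j\ge0}f(p^j)x^j$, which has no zeros in $|x|<1$, and define
\begin{gather*}
P_p(t,\delta)=\max_{|x|\le1}\left|\frac{F_p(xp^{-1-it})}{F_p(xp^{-1-\delta})}\right|,\qquad
\Sg(t)=\prod_pP_p(t,0)\Big(1-\frac1p\Big)^{4\mu/\pi},\\
K_f=\sup_{t\ne0}\frac{\Sg(t)}{|t|},\qquad
\kappa=\sum_{j\ge1}\binom{1/2}{j}^2\log(2j),\\
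r_n(\mu)=\max\big\{|z_1|:\ z_1,\dots,z_n\in\mathbb C,\ |z_1^j+\dots+z_n^j|\le\mu\text{ for }1\le j\le n\big\}.
\end{gather*}
Finally, let $\LL_\mu(N)=0$ for $\mu\le\pi/4$, and
\[
\LL_\mu(N)=\Big(\frac{4\mu}\pi-1\Big)\log\log N-\Big(\frac4\pi-1\Big)\mu\log\log\log N\qquad\text{for }\mu>\frac\pi4 .
\]

\begin{theorem}\label{thm1}
Let $\mu>0$ and $f\in\RR_\mu$. There is a real constant $C_f$ such that
\[
\psi_N(f)=1+\frac{\LL_\mu(N)+C_f+o(1)}{\log N}\qquad(N\to\infty).
\]
If $\mu>\pi/4$, then $0<K_f<\infty$ and
\[
C_f=\log\frac{K_f}{\Gamma(\mu)}-\mu\kappa-\Big(\frac4\pi-1\Big)\mu\log\Big(\frac{4\mu}\pi-1\Big).
\]
If $\mu<\pi/4$, then $C_f=\lim_{n\to\infty}n\log r_n(\mu)$, which depends only on $\mu$.
\end{theorem}

At $\mu=\pi/4$ we prove that $C_f$ exists but do not evaluate it. For a general member of $\CC_{k,m}$ the numbers $|f(p)|$ need not have a mean value, and the main term is
\[
\Delta_N(f)=\max_{\Re z\ge0}\Big\{\sum_{p\le N}\frac{|f(p)|\,|1-p^{-z}|}{p}-\log(1+|z|\log N)\Big\}.
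\]

\begin{theorem}\label{thm2}
Let $0<m\le k$ and $f\in\CC_{k,m}$. Then
\begin{equation}\label{general}
\lambda_N(f)=\Delta_N(f)+O(\log\log\log N)
\end{equation}
and
\begin{equation}\label{sharp}
\LL_m(N)-O(1)\le\lambda_N(f)\le\LL_k(N)+O(1).
\end{equation}
For every $\mu\in[m,k]$ there is an $f\in\CC_{k,m}$ with $\lambda_N(f)=\LL_\mu(N)+O(1)$. In particular, both bounds in \eqref{sharp} are best possible.
\end{theorem}

Three special cases illustrate these results.
\begin{enumerate}
\item \textbf{Dedekind zeta functions.} The prime ideal theorem gives \eqref{suff} with $\mu=1$. Hence, whatever the degree of the field,
\[
\psi_N(f)=1+\frac{(\frac4\pi-1)(\log\log N-\log\log\log N)+C_f+o(1)}{\log N}.
\]
So the constant $4k/\pi-1$ in \eqref{RV} is not optimal for any field of degree $k\ge2$, which settles the question in \cite{RV2}. The formula appears to be new even for $\zeta(s)$.

\item \textbf{Newforms.} Let $f(n)$ be the normalized Hecke eigenvalues of a holomorphic non-CM newform with trivial character, and write $f(p)=2\cos\theta_p$. Then $f\in\RR_\mu$ with $\mu=8/(3\pi)$. To see this, note that the effective Sato--Tate theorem \cite[Theorem 1.1]{Th} gives $\sum_{p\le x}(|f(p)|-\mu)\ll x(\log x)^{-4/3}$. This yields the uniform convergence, and shows that the primes with $\log p>(2+|t|)^3$ contribute $O(1)$. For the other primes, approximate $|2\cos\theta|-\mu$ within $\e$ by a combination of Chebyshev polynomials $U_j(\cos\theta)$, $j\ge1$. By \cite[Proposition 2.1]{Th} we have $\sum_{p\le x}U_j(\cos\theta_p)\log p\ll_{j,A}x(\log x)^{-A}$, so the argument after \eqref{suff} applies. Thus $\lambda_N(f)\sim(32/(3\pi^2)-1)\log\log N$, although $F$ has no pole.

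\item \textbf{The case $\mu<\pi/4$.} Let $R_n$ be the minimum of $\max_{1\le j\le n}|\sum_iz_i^j|$ subject to $\max_{i\le n}|z_i|=1$, as in Tur\'an's power sum problem. Rescaling the $z_i$ shows that $n\log r_n(\mu)\ge\log(\mu/R_n)$ if $\mu\ge R_n$, and that the reverse inequality holds if $\mu<R_n$. So for large $N$, the polynomial $F_N$ has zeros with $\Re s>1$ if $\mu>\limsup R_n$, and none with $\Re s\ge1$ if $\mu<\liminf R_n$. Bir\'o \cite{Bi1} proved that $R_n>1/2$, and a computation of Harcos reported in \cite{Bi2} gives $\limsup R_n<0.7$. The example $F=\zeta^k$ also shows that the upper bound in \eqref{RV} does not extend to $k<\pi/4$.
\end{enumerate}

Several earlier ideas enter the proofs. Lemmas \ref{L1} and \ref{sup} adapt Hal\'asz's method in the form given in \cite{MV} and extended in \cite{RV1}. The upper bound in \eqref{sharp} comes from that method, and for $\zeta(s)$ it is essentially implicit in \cite{MV}. On small primes our extremal twist refines that of Montgomery \cite{Mo}. Lemma \ref{major} is modelled on the Lipschitz estimates of Granville and Soundararajan \cite{GS}. The use of large primes as free parameters is familiar from examples showing that Hal\'asz's theorem is sharp.

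Section \ref{lemmata} contains the auxiliary results. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{proof1} and \ref{proof2}.

\section{Lemmata}\label{lemmata}

Throughout, $N$ is large, $L=\log N$, $I_j=[j-\frac12,j+\frac12]$, and $\gamma$ is Euler's constant. The letter $\chi$ denotes a completely multiplicative function with $|\chi|\le1$. Implied constants may depend on $f,k,\mu$, but in this section not on $\chi$. We begin with a form of Bohr's equivalence theorem.

\begin{lemma}\label{bohr}
Let $f$ be multiplicative, with $f(p)\ne0$ for some $p\le N$. Then $\psi_N(f)$ is the largest real $\s$ such that $\sum_{n\le N}f(n)\chi(n)n^{-\s}=0$ for some $\chi$. In particular $\psi_N(f\chi)\le\psi_N(f)$. If $\sum_{\sqrt N<p\le N}|f(p)|/p\gg1$, then $\lambda_N(f)\ge-O(1)$.
\end{lemma}

\begin{proof}
View the sum as a polynomial $P_\s$ in the variables $\chi(p)$ on the closed unit polydisc. The set of $\s$ for which it has a zero is nonempty, closed and bounded above. Call its maximum $\s_1$. The choice $\chi(n)=n^{-it}$ gives $\psi_N(f)\le\s_1$. For $\s>\s_1$, the maximum principle for $1/P_\s$ shows that $|P_\s|$ attains its minimum on the torus. By continuity, $P_{\s_1}$ vanishes at some unimodular $\chi$. By Kronecker's theorem $\sum_{n\le N}f(n)\chi(n)n^{-s}$ is a limit of vertical translates of $F_N$, so Hurwitz's theorem gives $\psi_N(f)\ge\s_1$.

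For the last claim, take $\chi(p)=0$ for $p\le\sqrt N$ and $\s=1-A/L$. The values of $P_\s$ fill the disc with centre $1$ and radius $\sum_{\sqrt N<p\le N}|f(p)|p^{-\s}\gg e^{A/2}$.
\end{proof}

We also use Gallagher's inequality \cite[Theorem 1]{Ga}.

\begin{lemma}\label{gal}
If $\sum|c_n|<\infty$ and $T\ge1$, then
\[
\int_{-T}^T\Big|\sum_nc_nn^{-it}\Big|^2dt\ll T^2\int_0^\infty\Big|\sum_{x<n\le xe^{1/T}}c_n\Big|^2\frac{dx}x .
\]
\end{lemma}

We work with the entire function
\[
G(s)=\exp\Big(\sum_{2\le d\le N}\frac{\Lambda_g(d)}{d^s\log d}\Big)=\sum_{n\ge1}\frac{g(n)}{n^s}
\]
and its partial sums $G_x(s)=\sum_{n\le x}g(n)n^{-s}$. Sums over $d$ are always restricted to $2\le d\le N$. The coefficients are of one of two types.
\begin{itemize}
\item[(I)] $\Lambda_g=\Lambda_f\chi$ with $f\in\CC_k$. Then $g(n)=f(n)\chi(n)$ for $n\le N$.
\item[(II)] $N=2^n$, $\Lambda_g(2^j)=a_j2^j\log2$ with $|a_j|\le k=\mu<\pi/4$, and $\Lambda_g=0$ elsewhere.
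\end{itemize}
Type II is needed only to identify $C_f$ when $\mu<\pi/4$, and our estimates are uniform in the $a_j$. With $x=2^{1-s}$, the polynomial $G_N$ is then the Taylor polynomial of order $n$ of $\exp\sum a_jx^j/j$. By Newton's identities it equals $\prod_{i\le n}(1-z_ix)$, where $\sum_iz_i^j=-a_j$ for $j\le n$. So the largest real part of a zero, over all choices of the $a_j$, is $1+n\log r_n(\mu)/L$. Rotating the $z_i$, we may take this zero to be real.

For both types,
\begin{equation}\label{triv}
\sum_{x<d\le ex}\frac{|\Lambda_g(d)|}d\ll1,\qquad\sum_n\frac{|g(n)|}n\ll L^k,\qquad|G(s)|^{\pm1}\ll L^k\quad(\Re s\ge1).
\end{equation}
Write $\s=1+\delta$ and $\delta=\lambda/L$. By \eqref{triv}, $G_N(\s)\neq0$ if $\lambda\ge(2k+1)\log L$. We assume from now on that $1\le\lambda\le(2k+1)\log L$, and put
\[
Q(z)=\frac{G(1+z)}{G(\s)},\qquad D(z)=\sum_d\frac{\Lambda_g(d)}{d^{1+z}},\qquad U(v)=\frac{e^{\delta v}}{G(\s)}\sum_{n>e^v}\frac{g(n)}{n^\s}\quad(v\in\mathbb R).
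\]
Then $Q'=-QD$, and $U(v)=e^{\delta v}$ for $v<0$. As $v\to\infty$, $U$ decays faster than any exponential. By \eqref{triv}, its supremum and total variation are $O(L^{2k})$. Termwise integration gives
\begin{equation}\label{laplace}
\int_0^\infty U(v)e^{-zv}dv=\frac{Q(z)-1}{\delta-z},\qquad\widehat U(t):=\int_{\mathbb R}U(v)e^{-itv}dv=\frac{Q(it)}{\delta-it}.
\end{equation}
From $g\log=\Lambda_g*g$ we get, for all real $v$,
\begin{equation}\label{ident}
vU(v)+\int_0^\infty e^{-\delta u}U(v+u)\,du=\sum_d\frac{\Lambda_g(d)}dU(v-\log d).
\end{equation}
Partial summation and \eqref{laplace} give, for all complex $w$,
\begin{align}
\frac{G_N(1+w/L)}{G(\s)}&=Q(w/L)-e^{-w}U(L)+(w-\lambda)\int_1^\infty U(Lu)e^{-wu}du\label{ps1}\\
&=1-e^{-w}U(L)-(w-\lambda)\int_0^1U(Lu)e^{-wu}du.\label{ps2}
\end{align}
In particular, $G_N(\s)=0$ if and only if $U(L)=e^\lambda$.

Let $\mathcal A=\{2\cdot4^j\delta:j\in\mathbb Z\}\cap[1/L,1]$ and
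\[
H(\alpha)^2=\sum_{j\in\mathbb Z}\max_{t\in I_j}\Big(\frac{1+|Q(\alpha+it)|}{|\alpha+it|+\delta}\Big)^2 .
\]

\begin{lemma}\label{L1}
For $4\le V\le L$,
\[
\int_0^V|U|\ll\sum_{\alpha\in\mathcal A,\ \alpha\ge1/V}H(\alpha),\qquad\text{and}\qquad\|U\|_1\ll H(0)+\sum_{\alpha\in\mathcal A}H(\alpha).
\]
\end{lemma}

\begin{proof}
Let $z=\alpha+it$ with $\alpha\in\mathcal A\cup\{0\}$, so that $|z-\delta|\asymp|z|+\delta$. Lemma \ref{gal} and \eqref{triv} give
\begin{equation}\label{msq}
\int_{I_j}\big(|D(z)|+|z-\delta|^{-1}\big)^2dt\ll\min(L,1/\alpha).
\end{equation}
The derivative of $(Q(z)-1)/(\delta-z)$ has modulus at most $(1+|Q|)|z-\delta|^{-1}(|D|+|z-\delta|^{-1})$. So by Plancherel's theorem,
\[
\int_0^\infty v^2|U(v)|^2e^{-2\alpha v}dv\ll\min(L,1/\alpha)H(\alpha)^2 .
\]
By Cauchy--Schwarz, $\int_{1/\alpha}^{4/\alpha}|U|\ll H(\alpha)$ for $\alpha\in\mathcal A$, and $\int_L^\infty|U|\ll H(0)$. Since $|G(1+\alpha)|\gg1$ for $\alpha\ge1/4$, we have $\int_0^4|U|\ll1+|G(\s)|^{-1}\ll H(\max\mathcal A)$. Finally $\int_{-\infty}^0|U|=1/\delta\le H(0)$.
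\end{proof}

Put $X=L^{2k+1}$, and let $Y$ be integrable with total variation $O(L^{2k})$. For type I,
\begin{equation}\label{sample}
\sum_d\frac{|\Lambda_g(d)|}d|Y(v-\log d)|\ll\|Y\|_1+\frac1L+(\log L)\sup_{u\ge v-2\log X}|Y(u)|.
\end{equation}
The last term accounts for $d\le X^2$. For larger $d$, cut the range of $v-\log d$ into intervals $J$ of length $1/X$. On each, $\sum\Lambda(d)/d\ll1/X$ by the Brun--Titchmarsh inequality, and $\sup_J|Y|\le X\int_J|Y|+\operatorname{Var}_JY$. For type II, the left side of \eqref{sample} is $O(\|Y\|_1+\|Y'\|_1)$ whenever $Y$ is continuously differentiable on each interval $[j\log2,(j+1)\log2)$.

\begin{lemma}\label{sup}
For $v\ge L/2$ we have $U(v)\ll\|U\|_1/L$.
\end{lemma}

\begin{proof}
For type II this follows from \eqref{ident}, since $U'=\delta U$ between jumps. For type I, let $B(v)=\sup_{u\ge v}|U(u)|$, and note that $\|U\|_1\ge1$. By \eqref{ident} and \eqref{sample},
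\[
B(v)\le O(\|U\|_1/L)+\tfrac12B(v-2\log X)\qquad(v\ge L/4).
\]
Iterate this $\lfloor L/(8\log X)\rfloor$ times from $v=L/2$, and use $B\ll L^{2k}$.
\end{proof}

\begin{lemma}\label{equi}
Let $f\in\RR_\mu$, and for $V\ge1$ put
\[
\mathcal E(V,t)=\sum_{p\le e^V}\frac{|f(p)|}{p^{1+it}}-\mu\int_1^Ve^{-itu}\frac{du}u .
\]
\begin{enumerate}
\item[(i)] As $V\to\infty$, $\mathcal E(V,t)$ converges uniformly for bounded $t$. Also $|\mathcal E(V,t)|\le\e\log(2+|t|)+O_\e(1)$.
\item[(ii)] Let $t=t_N$ be bounded, with $|t|L\to\infty$. The measure on $[0,1]\times\mathbb R/2\pi\mathbb Z$ with mass $|f(p)|\log p/(pL)$ at $(\log p/L,\,t\log p)$ for each $p\le N$ tends weakly to $\mu\,du\,d\theta/2\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|f(p)|$ is replaced by $\mu$, then (i) follows from the prime number theorem by the argument after \eqref{suff}. The definition of $\RR_\mu$ handles the difference. By (i), for fixed $0<a<b\le1$ and $j\in\mathbb Z$,
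\[
\sum_{N^a<p\le N^b}\frac{|f(p)|}{p^{1+ijt}}=\mu\int_a^be^{-ijtLu}\frac{du}u+o(1),
\]
which tends to $0$ if $j\ne0$. The mass of $\{u\le a\}$ is $O(a)$, and (ii) follows.
\end{proof}

The next lemma applies in three settings, each with its own weights $\omega_d$. For type I with $f\in\RR_\mu$, put $\omega_p=|f(p)|/p$. For type I with arbitrary $f\in\CC_k$, put $\mu=k$ and $\omega_p=k/p$. For type II, put $\omega_{2^j}=\mu/j$. All other weights are zero. In each setting,
\[
1+|Q(z)|\ll E(z):=\exp\sum_d\omega_d|d^{-z}-d^{-\delta}|\qquad(\Re z\ge0).
\]
We write
\[
\nu=4\mu/\pi,\qquad\nu_+=\max(\nu,1),\qquad M=L^{\nu_+}\lambda^{\mu-\nu_+},\qquad c=\min(1,\mu,\nu_+-\mu)>0 .
\]

\begin{lemma}\label{upper}
For $0\le\alpha\le1$ put $\alpha_+=\max(\alpha,\delta)$ and $\alpha_-=\max(1/L,\min(\alpha,\delta))$. Then
\begin{equation}\label{Ebound}
E(\alpha+it)\ll\Big(\frac{\alpha_+}{\alpha_-}\Big)^\mu\Big(1+\frac{\min(1,|t|)}{\alpha_+}\Big)^\nu(1+|t|)^{1/4}.
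\end{equation}
Moreover, for $4/L\le\e\le1$ and $v\ge L/2$,
\begin{equation}\label{Ubounds}
\|U\|_1\ll M,\qquad\int_0^{\e L}|U|\ll\e^cM,\qquad U(v)\ll M/L.
\end{equation}
If $G_N(\s)=0$, then $\lambda\le\LL_\mu(N)+O(1)$.
\end{lemma}

\begin{proof}
For $1\le V\le L$ we have $\sum_{d\le e^V}\omega_d=\mu\log V+O(1)$ and
\[
\sum_{d\le e^V}\omega_d(1-\cos(t\log d))\le\mu\log(1+V\min(1,|t|))+\e\log(2+|t|)+O_\e(1).
\]
For type I this follows from Lemma \ref{equi}(i). For type II it holds because $\sum_{1/|\theta|<j\le J}j^{-1}\cos j\theta\ll1$ for $0<|\theta|\le\pi$. Inserting the Fourier series
\begin{equation}\label{fourier}
|1-e^{i\theta}|=\frac8\pi\sum_{j\ge1}\frac{1-\cos j\theta}{4j^2-1},\qquad\sum_{j\ge1}\frac1{4j^2-1}=\frac12,
\end{equation}
we obtain
\begin{equation}\label{fourpi}
\sum_{d\le e^V}\omega_d|1-d^{it}|\le\nu\log(1+V\min(1,|t|))+\tfrac14\log(1+|t|)+O(1).
\end{equation}
For $\log d\le1/\alpha_+$ we use $|d^{-\alpha-it}-d^{-\delta}|\le|1-d^{it}|+2\alpha_+\log d$ and \eqref{fourpi}. For larger $d$ we use the bound $d^{-\alpha}+d^{-\delta}$, which contributes at most $\mu\log(\alpha_+/\alpha_-)+O(1)$. This proves \eqref{Ebound}.

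It follows that $H(\alpha)\ll\alpha_-^{-\mu}\alpha_+^{\mu-\nu_+}$. Thus $H(0)\ll M$, and $H(\alpha)\ll M(\alpha L)^{-c}$ for $\alpha\ge1/L$. Lemmas \ref{L1} and \ref{sup} give \eqref{Ubounds}. Finally, if $G_N(\s)=0$ then $e^\lambda=U(L)\ll L^{\nu_+-1}\lambda^{\mu-\nu_+}$.
\end{proof}

\begin{lemma}\label{product}
Let $f\in\RR_\mu$.
\begin{enumerate}
\item[(i)] For $t\ne0$, $\Sg(t)$ is positive and continuous, and $\Sg(t)\ll\min(1,|t|)^\nu(1+|t|)^{1/4}$. If $t$ is bounded and $|t|L\to\infty$, then $\prod_{p\le N}P_p(t,0)\sim\Sg(t)(e^\gamma L)^\nu$.
\item[(ii)] If $|t|\asymp1$ and $\lambda\to\infty$, then $\prod_{p\le N}P_p(t,\delta)\sim\Sg(t)e^{\mu(\gamma-\kappa)}L^\nu\lambda^{\mu-\nu}$.
\end{enumerate}
In particular, $K_f$ is finite if $\nu\ge1$, and the supremum defining it is attained if $\nu>1$.
\end{lemma}

\begin{proof}
Since $\log F_p(x)=f(p)x+O(|x|^2)$ for $|x|\le1/2$, we have
\begin{equation}\label{logP}
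\log P_p(t,\delta)=|f(p)|\,|p^{-it}-p^{-\delta}|/p+O(p^{-2}).
\end{equation}
By \eqref{fourier}, the logarithm of the part $N<p\le N'$ of the product $\Sg(t)$ is
\[
\frac4\pi\sum_{N<p\le N'}\frac{|f(p)|-\mu}p-\frac8\pi\sum_{j\ge1}\frac1{4j^2-1}\Re\sum_{N<p\le N'}\frac{|f(p)|}{p^{1+ijt}}+O(1/N).
\]
Let $t$ be bounded with $|t|L\to\infty$. By Lemma \ref{equi}(i), the innermost sum is $O(\log(2+j))$, and it is $o(1)$ for each $j$, uniformly in $N'$. So the whole expression is $o(1)$. Mertens' theorem and \eqref{fourpi} now give (i).

For (ii), write $(1-x)^{1/2}=\sum_{j\ge0}\beta_jx^j$. Then $\beta_j\ll(1+j)^{-3/2}$, and $\sum_{j\ge1}\beta_j^2=4/\pi-1$ by Parseval's identity. The error term in \eqref{logP} is continuous in $(t,\delta)$, and $\delta\to0$. Hence
\[
\sum_{p\le N}\log\frac{P_p(t,\delta)}{P_p(t,0)}=\sum_{j,l\ge0}\beta_j\beta_l\sum_{p\le N}\frac{|f(p)|}{p}\,p^{i(j-l)t}\big(p^{-(j+l)\delta}-1\big)+o(1).
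\]
Call a quantity negligible if it is $O(\log(2+j+l))$ and is $o(1)$ for fixed $j,l$. By Lemma \ref{equi}(i) and partial summation, the inner sum differs negligibly from
\[
\mu\int_1^Le^{i(j-l)tu}\big(e^{-(j+l)\delta u}-1\big)\frac{du}u .
\]
For $j\ne l$ this is $O(\min(1,(j+l)\delta))$, because $(1-e^{-au})/u$ decreases in $u$. For $j=l\ge1$ it differs negligibly from $-\mu(\log(2j\lambda)+\gamma)$. By dominated convergence the total is $(\mu-\nu)(\log\lambda+\gamma)-\mu\kappa+o(1)$, and (ii) follows from (i).
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{proof1}

In this section $g$ is of type I with $f\in\RR_\mu$, or of type II. We let $N\to\infty$ through a sequence, with $g$ depending on $N$. We take $\lambda=\LL_\mu(N)+O(1)$ if $\nu>1$, and $\lambda=1$ if $\nu\le1$. Thus $M\ge L$, and \eqref{Ebound} gives
\begin{equation}\label{Uhat}
\frac{|\widehat U(t)|}M\ll\frac{E(it)}{M(\delta+|t|)}\ll L^{\nu-\nu_+}\,\frac{\min(1,\delta+|t|)^{\nu-1}}{(1+|t|)^{3/4}}\ll(1+|t|)^{-3/4}.
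\end{equation}

\subsection{Reduction to at most two frequencies}
Call a real sequence $t=t_N$ a \emph{peak} if $|t|L\to\infty$ and $|\widehat U(t)|\gg M$. By \eqref{Uhat} there is no peak if $\nu<1$. If $\nu\ge1$, a peak is bounded and satisfies $|Q(it)|\gg E(it)$. If $\nu>1$, it also satisfies $|t|\gg1$.

\begin{lemma}\label{repel}
There are no two peaks $t,t'$ with $|t-t'|L\to\infty$.
\end{lemma}

\begin{proof}
Suppose there are. Since $|Q(it)|\gg E(it)$,
\[
\sum_{p\le N}\frac1p\Big(|f(p)|\,|p^{-it}-p^{-\delta}|-\Re\big(g(p)(p^{-it}-p^{-\delta})\big)\Big)\ll1,
\]
and likewise for $t'$. The terms are nonnegative, so we may restrict to $p>N^\e$. There we may replace $p^{-\delta}$ by $r$, where $r=0$ if $\nu>1$ and $r=1$ if $\nu=1$. For large $N$ this costs $O(1)$, independently of $\e$. Adding the two bounds, we find that
\[
\sum_{N^\e<p\le N}\frac{|f(p)|}p\Big(|p^{-it}-r|+|p^{-it'}-r|-|p^{-it}+p^{-it'}-2r|\Big)\ll1 .
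\]
Apply Lemma \ref{equi}(ii) to $t$, $t'$ and $t-t'$. The square of the last modulus has limiting mean $2+4r^2$. By Cauchy--Schwarz, the lower limit of the left side is at least $(2-\sqrt2)\mu\log(1/\e)$ if $r=0$, and at least $(8/\pi-\sqrt6)\mu\log(1/\e)$ if $r=1$. Both coefficients are positive, which is a contradiction for small $\e$.
\end{proof}

Every sequence has a subsequence of one of two kinds. Either it has a peak $t_0$, and we put $\TT=\{0,t_0\}$, or none of its subsequences has a peak, and we put $\TT=\{0\}$.

Fix a smooth even probability density $\phi$ supported on $[-1,1]$. Put $\phi_\eta(u)=\phi(u/\eta)/\eta$, and for $0<\eta\le1/4$ let
\[
J_\eta(t)=\frac{N^{it}}{2\pi M}\int_{\mathbb R}\widehat U(t+\tau/L)\,e^{i\tau}\,\widehat\phi(\eta\tau)\,d\tau .
\]
We write $o^*(1)$ for a quantity $R$ with $\lim_{\eta\to0}\limsup_N|R|=0$.

\begin{lemma}\label{major}
For a sequence of either kind, $LU(L)/M=\sum_{t\in\TT}J_\eta(t)+o^*(1)$.
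\end{lemma}

\begin{proof}
Define an operator $S$ by
\[
SW(v)=W(v)-\sum_{t\in\TT}\int W(v+h)e^{-ith}\phi_{\eta L}(h)\,dh .
\]
Its Fourier multiplier is $\mathfrak m(\tau)=1-\sum_{t\in\TT}\widehat\phi(\eta L(\tau-t))$. Let $Y=SU$. By Fourier inversion, the claim is that $LY(L)/M=o^*(1)$.

Put $U_1(v)=vU(v)$. By \eqref{Ubounds}, the function $SU_1(v)-vY(v)$ is $O(\eta M)$ at $v=L$, and its integral in absolute value is $O(\eta LM)$. Apply $S$ to \eqref{ident}, set $v=L$, and use \eqref{sample} and \eqref{Ubounds}. This gives
\[
L|Y(L)|\ll\|Y\|_1+\eta M+o(M).
\]
The same holds for type II, where $\|Y'\|_1\ll(\delta+1/(\eta L))M=o(M)$. For $\eta\le\e\le1/4$, splitting the integral at $|v|=\e L$ gives
\[
\|Y\|_1\ll\e^cM+(\e L)^{-1/2}\|SU_1\|_2+\eta M/\e .
\]
Since $\e$ is arbitrary, it suffices to show that $\|SU_1\|_2^2=o^*(1)LM^2$. By Plancherel's theorem and \eqref{msq},
\[
\|SU_1\|_2^2\ll\int|\widehat U'\mathfrak m|^2\ll L\sum_j\max_{I_j}|\widehat U\mathfrak m|^2 .
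\]
In view of \eqref{Uhat}, we need only show that $\sup|\widehat U\mathfrak m|=o^*(1)M$. Within distance $\eta^{-1/2}/L$ of $\TT$ we have $\mathfrak m\ll\eta^{1/2}+o(1)$. Outside this set $\sup|\widehat U|=o^*(1)M$. Otherwise some subsequence would have a peak $t'$ with $L\operatorname{dist}(t',\TT)\to\infty$, contrary to the choice of $\TT$ or to Lemma \ref{repel}.
\end{proof}

\subsection{The case $\mu>\pi/4$}
Put $K^*=K_fe^{-\mu\kappa}/\Gamma(\mu)$. We first show that
\begin{equation}\label{max}
\max_\chi|U(L)|\sim K^*M/L=K^*L^{\nu-1}\lambda^{\mu-\nu}.
\end{equation}
By \eqref{Uhat} and dominated convergence, $J_\eta(0)=o(1)$. So for the upper bound we may assume that there is a peak $t$, and then $|t|\asymp1$.

Let $y=N^{1/\sqrt\lambda}$. Then $\log y=o(L)$ and $\sum_{p>y}p^{-1-\delta}=o(1)$. Hence, for fixed $\tau$ and any real $t$,
\begin{equation}\label{factor}
Q(it+i\tau/L)\sim A_N\exp\sum_{y<p\le N}\frac{g(p)p^{-it-i\tau/L}-|f(p)|}p ,
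\end{equation}
where
\[
A_N=\prod_{p\le y}\frac{F_p(\chi(p)p^{-1-it})}{F_p(\chi(p)p^{-1-\delta})}\cdot\exp\sum_{y<p\le N}\frac{|f(p)|}p .
\]
By \eqref{logP} and Lemma \ref{product}(ii),
\begin{equation}\label{AN}
|A_N|\le(1+o(1))\Sg(t)e^{\mu(\gamma-\kappa)}M,
\end{equation}
with equality if $\chi(p)$ attains the maximum defining $P_p(t,\delta)$ for each $p\le y$.

Expanding the exponential in \eqref{factor}, we write it as $\int e^{-i\tau u}d\rho(u)$ for a complex measure $\rho$ on $[0,\infty)$. Dominated convergence and Fourier inversion give
\[
J_\eta(t)=\frac{N^{it}A_N}{-itM}\int\phi_\eta(u-1)\,d\rho(u)+o(1).
\]
We have $|\rho|\le\rho^+$, where $\rho^+$ is the probability measure obtained on replacing $g(p)p^{-it}$ by $|f(p)|$. By Lemma \ref{equi}, the Fourier transform of $\rho^+$ tends to $\exp(\mu\int_0^1(e^{-i\tau u}-1)\,du/u)$. This is the transform of the generalized Dickman distribution, whose density is continuous on $(0,\infty)$ and equals $e^{-\gamma\mu}u^{\mu-1}/\Gamma(\mu)$ on $(0,1]$ (see \cite[Chapter 4]{ABT}). Therefore
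\[
\int\phi_\eta(u-1)\,d\rho^+(u)=\frac{e^{-\gamma\mu}}{\Gamma(\mu)}+o^*(1).
\]
Together with \eqref{AN} and Lemma \ref{major}, this proves the upper bound in \eqref{max}.

For the lower bound, fix $t$ with $\Sg(t)=K_f|t|$. Choose $\chi(p)$ for $p\le y$ so that equality holds in \eqref{AN}, and for $p>y$ so that $f(p)\chi(p)=|f(p)|p^{it}$. Then $\rho=\rho^+$, and $t$ is a peak by \eqref{factor} with $\tau=0$. All the inequalities above become asymptotic equalities, and \eqref{max} follows.

If $\lambda=\LL_\mu(N)+C_f+x$ with $x=O(1)$, then \eqref{max} says that $\max_\chi|U(L)|\sim e^{\lambda-x}$. Suppose that $\lambda_N(f)\ge\LL_\mu(N)+C_f$ along a sequence. By Lemmas \ref{bohr} and \ref{upper} we may take $\lambda=\lambda_N(f)$, and then $U(L)=e^\lambda$ for some $\chi$. So $x=o(1)$, which proves that $\lambda_N(f)\le\LL_\mu(N)+C_f+o(1)$.

Conversely, take $x=0$ and an extremal $\chi$, so that $|U(L)|\sim e^\lambda\asymp M/L$. For $|w-\lambda|\le5$ we have $Q(w/L)=1+O(1/\lambda)$, since $D(z)\ll1/\Re z$. By \eqref{ps1} and \eqref{Ubounds},
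\[
G_N(1+w/L)/G(\s)=1-e^{-w}U(L)+O(1/\lambda).
\]
By Rouch\'e's theorem there is a zero $w=\lambda+i\arg U(L)+o(1)$. Lemma \ref{bohr} gives $\lambda_N(f)\ge\lambda-o(1)$, which completes this case.

\subsection{Limit functions when $\mu\le\pi/4$}\label{limits}
Now $\lambda=1$ and $M=L$. By Lemmas \ref{bohr} and \ref{upper}, $\lambda_N(f)$ is bounded. Put $\Phi_N(w)=G_N(1+w/L)/G(\s)$.

For $t\in\TT$, consider the measure on $[0,1]$ with mass $\Lambda_g(d)d^{-1-it}/L$ at $\log d/L$. Along a subsequence it converges weakly, and the limit has a density bounded by $\mu$. Call this density $h_0$ for $t=0$, and $h_1$ for a peak $t$. If there is a peak, we may also suppose that $\xi_N:=N^{it}\widehat U(t)/M\to\xi\ne0$. We refer to $h_0$, or to $(h_0,h_1,\xi)$, as the \emph{data} of the sequence.

\begin{lemma}\label{data}
For a sequence with given data, $\Phi_N$ converges locally uniformly to an entire function $\Phi\not\equiv0$ which depends only on the data.
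\end{lemma}

\begin{proof}
Weak convergence gives
\[
Q(w/L)\to\exp\int_0^1h_0(u)\frac{e^{-wu}-e^{-u}}u\,du,
\]
and, for a peak $t$,
\[
\frac{N^{it}}M\widehat U(t+\tau/L)\to\xi\exp\int_0^1h_1(u)\frac{e^{-i\tau u}-1}u\,du .
\]
So each $J_\eta(t)$ with $t\in\TT$ has a limit determined by the data. By Lemma \ref{major}, so does $U(L)$.

The measures $U(Lu)\,du$ on $[0,\infty)$ have bounded total variation. By \eqref{laplace}, their Laplace transforms converge at each $w>1$. Hence their integrals against any function in $C_0[0,\infty)$ converge, to limits determined by the data. Their densities are bounded near $u=1$, so the same is true of the integral in \eqref{ps2}. Thus $\Phi_N$ converges pointwise. It is locally bounded by \eqref{ps2}, so the convergence is locally uniform. Finally, \eqref{ps1} gives $|\Phi(w)|\ge w^{-\mu}-O(e^{-w})$ for real $w\ge1$.
\end{proof}

\subsection{The case $\mu<\pi/4$}
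There are no peaks. Every measurable $h_0$ with $|h_0|\le\mu$ is the data of a sequence of type I defined for all $N$, and of one of type II defined for all $n$. For continuous $h_0$, take $f(p)\chi(p)=|f(p)|h_0(\log p/L)/\mu$, or $a_j=h_0(j/n)$. In general, approximate $h_0$ by continuous functions and diagonalize.

Let $\lambda^*$ be a finite limit point of $\lambda_N(f)$ or of $n\log r_n(\mu)$. Taking extremal coefficients along a subsequence, we get an $h_0$ whose limit function vanishes at $\lambda^*$. Realize this $h_0$ along the full sequence, in each type. By Lemma \ref{data}, Hurwitz's theorem and Lemma \ref{bohr}, both $\liminf\lambda_N(f)$ and $\liminf n\log r_n(\mu)$ are at least $\lambda^*$. The first sequence is bounded, and the second is bounded above by Lemma \ref{upper}. So they converge to the same finite limit.

\subsection{The case $\mu=\pi/4$}
Let $\lambda_*$ and $\lambda^*$ be the lower and upper limits of $\lambda_N(f)$. Choose a subsequence with data whose limit function $\Phi$ vanishes at $\lambda^*$. We must show that $\lambda_*\ge\lambda^*$.

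Suppose first that $\TT=\{0\}$. Let $f_\e$ be the twist of $f$ by the completely multiplicative function equal to $1-\e$ at every prime. By the previous case $\lambda_N(f_\e)$ converges, and by Lemma \ref{bohr} its limit is at most $\lambda_*$. So $\limsup\lambda_N(f_{\e_N})\le\lambda_*$ if $\e_N\to0$ slowly enough. Replace $\chi(p)$ by $(1-\e_N)\chi(p)$ in our subsequence. This preserves $h_0$. It creates no peak, because the new $|Q|$ is $O(|Q|^{1-\e_N})$. So $\Phi$ is unchanged, and Hurwitz's theorem gives $\lambda^*\le\limsup\lambda_N(f_{\e_N})\le\lambda_*$.

Now suppose that there is a peak $t$. It suffices to realize the data $(h_0,h_1,\xi)$ along all $N$. By Lemma \ref{equi}(ii) we may assume that the measure $\varpi_N$ with mass $g(p)\log p/(pL)$ at $(\log p/L,\,t\log p)$ tends weakly to $b(u,\theta)\,du\,d\theta/2\pi$, where $|b|\le\mu$. The function $b$ determines $h_0$, $h_1$ and $q=\lim|Q(0)|$. Put
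\[
\mathcal I_\e(b)=\int_\e^1\int_0^{2\pi}\Big(\mu|e^{-i\theta}-1|-\Re\big(b(u,\theta)(e^{-i\theta}-1)\big)\Big)\frac{d\theta}{2\pi}\frac{du}u ,
\]
in which the integrand is nonnegative. For fixed $\e>0$, \eqref{logP} and Lemma \ref{product}(i) give
\begin{equation}\label{crit}
\frac{|\xi_N|}{|Q(0)|}\sim\frac{|G(1+it)/G(1)|}{|t|L}\le(1+o(1))\frac{\Sg(t)}{|t|}e^{\gamma-\mathcal I_\e(b)} .
\end{equation}
Equality holds if $\chi(p)$ attains the maximum defining $P_p(t,0)$ for all $p\le N^\e$. Letting $\e\to0$, we get $0<|\xi|\le\Xi:=qK_fe^{\gamma-\mathcal I_0(b)}$.

Fix $t'\ne0$, $\e>0$ and a continuous $b'$ with $|b'|\le\mu$. For every $N$, define a new twist as follows. For $p\le N^\e$ let $\chi(p)$ attain the maximum defining $P_p(t',0)$. For larger $p$ let $f(p)\chi(p)=|f(p)|b'(\log p/L,\,t'\log p)/\mu$. Then \eqref{crit} holds with equality for $t'$ and $b'$. For $p\le N^\e$, \eqref{logP} forces
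\[
g(p)(p^{-it'}-1)=|f(p)|\,|p^{-it'}-1|+O(p^{-1/2}).
\]
Hence, by Lemma \ref{product}(i),
\begin{equation}\label{long}
\sum_{p\le N}\frac{g(p)(p^{-it'}-p^{-\delta})}p\sim\log L .
\end{equation}
Now let the parameters vary with $N$ so that $\Sg(t')/|t'|\to K_f$, $\e\to0$ and $\|b'-b\|_1=o(\e)$. If they vary slowly enough, then $|t'|L\to\infty$, \eqref{long} persists, the new $\varpi_N$ has the same limit as the old one, and the new $\xi_N$ satisfies $|\xi_N|\to\Xi$.

Since $0<|\xi|\le\Xi$, there are bounded $z_N$ with $\Re z_N\le0$ and $e^{z_N}\xi_N\to\xi$. Multiply every $\chi(p)$ by $\exp(z_N/\log L)$. This keeps $|\chi|\le1$ and preserves the limit of $\varpi_N$. By \eqref{long}, it multiplies $\xi_N$ by $e^{z_N+o(1)}$. The resulting sequence is defined for all $N$ and has data $(h_0,h_1,\xi)$. Lemma \ref{data}, Hurwitz's theorem and Lemma \ref{bohr} give $\lambda_*\ge\lambda^*$. Theorem \ref{thm1} is proved. \qed

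\section{Proof of Theorem \ref{thm2}}\label{proof2}

Let $f\in\CC_{k,m}$. Apply the truncated Perron formula to $-F'/F$ and shift the contour, as in the proof of the prime number theorem. For some $0<a<1$ this gives
\begin{equation}\label{pnt}
\sum_{p\le x}f(p)\log p=mx+O\big(x\exp(-2(\log x)^a)\big).
\end{equation}
Write $\Delta=\Delta_N(f)$ and $\ell=\log L$. Note that $0\le\Delta\le2k\ell+O(1)$.

\subsection{The upper bound in \eqref{general}}
Suppose that $G_N(\s)=0$ with $1\le\lambda\le(2k+1)\ell$. Since $\sum_{p\le N}(1-p^{-\delta})/p\le\log\lambda+O(1)$, the definition of $\Delta$ gives
\begin{equation}\label{Qgen}
\frac{1+|Q(z)|}{|z|+\delta}\ll Z:=\ell^ke^\Delta L\qquad(\Re z\ge0).
\end{equation}
In particular $|G(\s)|^{-1}\ll|Q(1)|\ll Z$. We claim that $H(\alpha)\ll\ell^{k+1}Z$ for $0\le\alpha\le1$. Let $T=L^{4k}$. By \eqref{triv}, the terms with $|j|>T$ contribute $O(1)$ to $H(\alpha)^2$.

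Put $W(t)=\sum_{T^2<p\le N}g(p)p^{-1-\alpha-it}$, and split it into $O(\ell)$ sums $W_V$ over ranges $V<\log p\le2V$. By Lemma \ref{gal} and the Brun--Titchmarsh inequality,
\[
\int_{-2T}^{2T}|W_V|^2\ll\frac1V,\qquad\int_{-2T}^{2T}|W_V'|^2\ll V.
\]
Since $\max_{I_j}|W_V|^2\le\int_{I_j}(|W_V|^2+2|W_VW_V'|)$, we get $\sum_{|j|\le T}\max_{I_j}|W_V|^2\ll1$. By Minkowski's inequality, $\max_{I_j}|W|\le1$ for all but $O(\ell^2)$ of these $j$. For the exceptional $j$, and for $j=0$, we use \eqref{Qgen}. For the others $G(1+\alpha+it)\ll\ell^k$ on $I_j$, so the $j$th term of $H(\alpha)^2$ is $O(\ell^{2k}Z^2/j^2)$. This proves the claim.

Lemmas \ref{L1} and \ref{sup} now give $e^\lambda=U(L)\ll\ell^{2k+2}e^\Delta$. By Lemma \ref{bohr}, $\lambda_N(f)\le\Delta+O(\log\ell)$.

\subsection{The lower bound in \eqref{general}}
Let $\lambda=\Delta-C\log\ell$, where $C$ is a large constant on which the implied constants below do not depend. By \eqref{pnt} and Lemma \ref{bohr} we have $\lambda_N(f)\ge-O(1)$, so we may assume that $\lambda\ge1$.

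Let $z$ attain the maximum defining $\Delta$, and put $y=N^{1/\ell^2}$. For $p\le y$ choose $\chi(p)$ so that $g(p)(p^{-z}-1)=|f(p)|\,|p^{-z}-1|$. For $p>y$ let $\chi(p)=0$. Then
\[
|Q(z)|\ge e^\Delta(1+|z|L)\ell^{-O(1)}\ge2,
\]
and \eqref{laplace} gives $\int_0^\infty|U|\ge e^\Delta L\ell^{-O(1)}$. By Rankin's trick, $U(v)\ll L^{2k}e^{-v/\log y}$ for $v\ge0$. So $U(L)$ and $\int_{L/2}^\infty|U|$ are both $o(1)$. In particular $G_N(\s)\sim G(\s)$.

By \eqref{pnt}, $\sum_{x<p\le xe^{1/X}}|f(p)|/p\gg1/(XL)$ for $\sqrt N\le x\le N$. On an interval $J$ of length $1/X$ we have $\inf_J|U|\ge X\int_J|U|-\operatorname{Var}_JU$. Therefore
\begin{equation}\label{large}
\sum_{\sqrt N<p\le N}\frac{|f(p)|}p|U(L-\log p)|\gg\frac1L\Big(\int_0^{L/2}|U|-O(1)\Big)\ge e^\Delta\ell^{-O(1)}.
\end{equation}

Keep $G$ as just defined, and change $\chi(p)$ to arbitrary values $x_p$ in the unit disc for $\sqrt N<p\le N$. The twisted sum becomes
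\[
G_N(\s)+\sum_{\sqrt N<p\le N}x_p\frac{f(p)}{p^\s}G_{N/p}(\s).
\]
Its values fill a disc with centre $G_N(\s)$. Since $G_{N/p}(\s)=G(\s)(1-e^{-\lambda}p^\delta U(L-\log p))$, \eqref{large} shows that the radius is at least $|G(\s)|(\ell^{C-O(1)}-O(1))$. For large $C$ the disc contains $0$. By Lemma \ref{bohr}, $\lambda_N(f)\ge\lambda$, and \eqref{general} follows.

\subsection{The bounds \eqref{sharp}}
The upper bound follows from Lemmas \ref{bohr} and \ref{upper} with $\mu=k$.

For the lower bound, let $x_0=1$ and $x_{j+1}=x_j(1+\exp(-(\log x_j)^a))$. For primes in $(x_j,x_{j+1}]$ put
\[
\chi(p)=\Big|\sum f(p')\log p'\Big|\Big/\sum|f(p')|\log p',
\]
where the sums run over the primes $p'$ in that interval and $0/0$ is read as $0$. By \eqref{pnt}, the sum of $|f(p)\chi(p)|\log p$ over the interval is $m(x_{j+1}-x_j)(1+O(\exp(-(\log x_j)^a)))$. So $f\chi$ satisfies \eqref{suff} with $\mu=m$. Lemma \ref{bohr} and Theorem \ref{thm1} give
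\[
\lambda_N(f)\ge\lambda_N(f\chi)=\LL_m(N)+O(1).
\]

Finally, for $m\le\mu\le k$ take $F(s)=\zeta(s)^mL(s,\chi_4)^{i\sqrt{\mu^2-m^2}}$, where $\chi_4$ is the nonprincipal character modulo $4$. Then $\Lambda_f=(m+i\sqrt{\mu^2-m^2}\,\chi_4)\Lambda$, and the classical estimates in the zero-free region show that $f\in\CC_{k,m}$. Since $|f(p)|=\mu$ for odd $p$, we have $f\in\RR_\mu$. Theorem \ref{thm1} gives $\lambda_N(f)=\LL_\mu(N)+O(1)$. \qed

\end{document}
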